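\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm I}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\def\eps{\varepsilon}

\title[Orthogonal matchings in $2$-factorizations]{Orthogonal Matchings in $2$-Factorizations: Alspach's Conjecture for Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

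\begin{document}

\begin{abstract}
Alspach conjectured in 1988 that if a $2d$-regular simple graph is decomposed into $2$-factors, then some matching contains exactly one edge of each factor. Such a matching is called orthogonal. The conjecture was known for graphs with at least $(2+o(1))d$ vertices. We prove that, for sufficiently large $d$,
\begin{itemize}
\item every $2$-factorization of every $2d$-regular simple graph has an orthogonal matching;
\item every $2$-factorization of $K_{2d+1}$ has $\left((1\pm d^{-c})\frac{2d}{\e^2}\right)^d$ orthogonal matchings, where $c>0$ is an absolute constant.
\end{itemize}
The proof uses absorption to reduce the problem to one equation in an abelian group, and a parity argument to solve that equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Latin squares and Steiner triple systems}

Several classical problems in design theory ask for a matching that misses only a few vertices of a $3$-uniform hypergraph. The Ryser--Brualdi--Stein conjecture on Latin squares and Brouwer's conjecture on Steiner triple systems are two of them. After Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} reduced the error in both problems to $O(\log n/\log\log n)$, Montgomery~\cite{MontgomeryRBS} proved that every large Latin square of order $n$ has a partial transversal of size $n-1$, and that every large Steiner triple system of order $n$ has $\lfloor n/3\rfloor-1$ disjoint triples. Tang and Zhao~\cite{TangZhao} recently counted these objects up to a factor $\exp(n^{1-c})$.

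These theorems stop one edge short of the trivial upper bound, because algebraic obstructions can make the last edge impossible. Even a spare vertex does not remove the obstructions: infinitely many Steiner triple systems of order $3m+1$ have no $m$ disjoint triples~\cite{BryantHorsley}. This paper concerns a third classical problem of the same type, in which the last edge is required.

\subsection{Orthogonal matchings}

A \emph{$2$-factorization} of a $2d$-regular graph is a partition of its edges into $d$ spanning $2$-regular subgraphs. A matching is \emph{orthogonal} to it if it has exactly one edge in each of these subgraphs. Alspach~\cite{Alspach} conjectured that every $2$-factorization of a simple graph has an orthogonal matching.

Let $n\ge2d+1$ be the number of vertices. A greedy argument succeeds when $n\ge4d-3$; see Alspach, Heinrich and Liu~\cite{AHL} for the early history. Kouider and Sotteau~\cite{KouiderSotteau} proved the conjecture for $n\ge3.23d$, and Stong~\cite{Stong} for $n\ge3d-2$. For all $n$, Anstee and Caccetta~\cite{AnsteeCaccetta} found a matching with edges from $d-d^{2/3}$ different factors. Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS} proved the conjecture for $n\ge(2+o(1))d$. We remove the condition on $n$.

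\begin{theorem}\label{thm:main}
There is $d_0$ such that, for every $d\ge d_0$, every $2$-factorization of a $2d$-regular simple graph has an orthogonal matching.
\end{theorem}

The hardest case is $K_{2d+1}$, where an orthogonal matching covers all vertices but one. It includes Hamilton decompositions of complete graphs and Kirkman triple systems. In this case we also determine the number of orthogonal matchings, with the same precision as in~\cite{TangZhao}.

\begin{theorem}\label{thm:count}
There is an absolute constant $c>0$ such that, for sufficiently large $d$, the number $\mu$ of matchings orthogonal to any given $2$-factorization of $K_{2d+1}$ satisfies
\[
 \left((1-d^{-c})\frac{2d}{\e^2}\right)^d\le\mu\le\left((1+d^{-c})\frac{2d}{\e^2}\right)^d.
\]
\end{theorem}

\subsection*{Overview of the proofs}

We regard the factors as colors and each edge as a triple consisting of two vertices and a color. Vertices and colors are called points. We attach short integer vectors to the points and construct an absorber that can cover any subset of a reservoir whose vectors have a prescribed sum. We then reserve small batches of triples that allow this sum to be corrected. As a result, a leftover set can be absorbed whenever it is a sufficiently short signed sum of triples avoiding certain exceptional points.

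Two spare vertices always give enough freedom to meet this condition. With one spare vertex, either the condition can still be met, or almost all points have labels in a large abelian group such that every triple of labeled points sums to zero. In the second case the problem becomes a single equation in that group. A typical label occurs on an even number of vertices, because every color has degree two. Since $2d+1$ is odd, some unlabeled vertex must behave as if it had many different labels. That vertex lets us solve the equation.

Several ingredients come from earlier work. Absorbing interchangeable pairs through a robustly matchable bipartite graph follows M\"uyesser and Pokrovskiy~\cite{MP} and Montgomery~\cite{MontgomeryTrees,MontgomeryRBS}; Lemma~\ref{lem:pool} is an analogue of \cite[Theorem~3.4]{MontgomeryRBS}. To obtain it, we apply the entropy method for random walks~\cite{KV} to a Markov chain related to that of Eberhard, Manners and Mrazovi\'c~\cite{EMM}. The vectors come from an expansion argument of Alon--Roichman type~\cite{AlonRoichman}, and the batches from the subset-sum growth argument of Erd\H os and Heilbronn~\cite{ErdosHeilbronn}. As in~\cite{TangZhao}, we count matchings by completing those supplied by~\cite{GJKL}.

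\subsection*{Notation}

Logarithms are natural. Asymptotic notation refers to $d\to\infty$ and is uniform over all factorizations. We identify an element of a set $P$ with its unit vector in $\ZZ^P$, write $\one_X$ for the indicator vector of $X\subseteq P$, and identify a triple with its indicator vector. With $\zeta_0$ from Lemma~\ref{lem:gjkl}, we fix
\[
 0<\zeta<\min\{\zeta_0,10^{-2}\},\qquad \kappa=\zeta^3/3,\qquad \eps=\kappa/10,\qquad \theta=10^{-3},
\]
and put
\[
 \Phi:=(n/\e^2)^d\exp\bigl(-n^{1-\zeta^4/2}\bigr).
\]

\subsection*{Organization of the paper}

Section~\ref{sec:tools} describes the model and the results we quote. Section~\ref{sec:absorbers} constructs the absorber, and Section~\ref{sec:sums} studies signed sums of triples. They are combined into a completion theorem in Section~\ref{sec:completion}. We prove Theorem~\ref{thm:count} in Section~\ref{sec:complete} and Theorem~\ref{thm:main} in Section~\ref{sec:other}. Section~\ref{sec:conclusion} lists some remaining questions.

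\section{Preliminary tools}\label{sec:tools}

\subsection{The hypergraph and the Latin square of a $2$-factorization}

Let $G$ be a $2d$-regular simple graph on a set $V$ of $n$ vertices, with a $2$-factorization indexed by a set $C$ of $d$ colors. Until Section~\ref{sec:other} we assume that
\begin{equation}\label{eq:dense}
 n-2d\le n^{1-\kappa}.
\end{equation}
The elements of $P:=V\cup C$ are \emph{points}. The hypergraph $\cH$ on $P$ has a \emph{triple} $\{u,v,c\}$ for each edge $uv$ of color $c$. A set $X\subseteq P$ is \emph{matchable} if $\cH[X]$ has a perfect matching. The \emph{charge} is the linear map $\chi:\ZZ^P\to\ZZ$ equal to $1$ on vertices and $-2$ on colors. Thus matchable sets have charge zero.

Two points lie in at most two triples. For each point $x$, the pairs that form a triple with $x$ are therefore the edges of a graph of maximum degree at most two. There are at least $2d$ of them, so we may fix a set $N(x)$ of at least $n/4$ disjoint such pairs.

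It is convenient to unfold $\cH$ into a Latin square. Orient the cycles of each color $c$ to obtain a permutation $\sigma_c$ of $V$. The $2d$ permutations $\sigma_c^{\pm1}$ send each vertex to its $2d$ neighbors. The ordered pairs of equal or nonadjacent vertices form a regular bipartite graph, which we decompose into $n-2d$ further permutations, called \emph{dummies}. These $n$ permutations are the \emph{symbols} of a Latin square whose rows and columns are copies of $V$ and whose \emph{cells} are $(u,\sigma u,\sigma)$.

Rows, columns and symbols are the three \emph{kinds} of \emph{lines}. For lines $a,x$ of different kinds, $ax$ denotes the third line of their common cell. Every non-dummy line represents a point, and every point is represented by two lines. A cell with a non-dummy symbol represents a triple. A \emph{flag at $x$} is a pair $(x,A)$ with $A=\{a,ax\}$, so there are $n$ flags at each line. When its cell is not a dummy cell, we also regard $A$ as a set of two points. A point belongs to at most two such sets at a given line.

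\subsection{Counting almost-perfect matchings}

We use the $3$-uniform case, without conflicts, of a theorem of Glock, Joos, Kim, K\"uhn and Lichev.

\begin{lemma}[{\cite[Theorem~3.5]{GJKL}}]\label{lem:gjkl}
There is $\zeta_0>0$ such that the following holds for $0<\zeta<\zeta_0$ and sufficiently large $D$. Suppose that a $3$-uniform hypergraph has $v\le\exp(D^{\zeta^3})$ vertices, all degrees in $[(1-D^{-\zeta})D,D]$, and all codegrees at most $D^{1-\zeta}$. Then it has at least $((1-D^{-\zeta^4})D/\e^2)^s$ matchings of size $s=\lfloor(1-D^{-\zeta^3})v/3\rfloor$.
\end{lemma}

\begin{lemma}\label{lem:bulk}
Let $U^*\subseteq P$ have charge zero, with $|P\setminus U^*|=O(n^{1-\kappa/2})$. For some $s$, the hypergraph $\cH[U^*]$ has at least $\Phi n^{d-s}$ matchings of size $s$, each leaving $O(n^{1-3\kappa})$ points of $U^*$ uncovered.
\end{lemma}

\begin{proof}
Put $\beta=n^{-\kappa/2}$. All degrees in $\cH[U^*]$ are $(1-O(\beta))n$. The codegree of two vertices is one, that of a vertex and a color is two, and that of two colors is zero, with $O(\beta n)$ exceptions at each point.

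We first make the degrees equal by weighting the triples. Since $U^*$ has twice as many vertices as colors, any weighting gives vertices and colors the same average weighted degree. Let $g(x)$ be the weighted degree of $x$ minus this average. Then $g$ sums to zero on the vertices and on the colors. Subtract $n^{-1}\sum_{x\in e}g(x)$ from the weight of every triple $e$. By the degree and codegree estimates, the weighted degree of $x$ decreases by $g(x)+O(\beta\|g\|_\infty)$. Hence $\|g\|_\infty$ is multiplied by $O(\beta)$. Starting from unit weights and iterating, we obtain in the limit weights $1+O(\beta)$ with all weighted degrees equal.

Keep each triple independently, with probability equal to its weight divided by the largest weight. By Chernoff's inequality, some outcome has all degrees in $[D-n^{2/3},D]$, where $D=(1-O(\beta))n$. Apply Lemma~\ref{lem:gjkl}. Its matchings leave $O(n^{1-3\kappa})$ points uncovered, and $d-s=O(\beta n)$. Their number is at least $((1-O(n^{-\zeta^4}))n/\e^2)^s\ge\Phi n^{d-s}$, since $\kappa/2>\zeta^4$.
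\end{proof}

The upper bound is a special case of the entropy theorem of Tang and Zhao.

\begin{lemma}[{\cite[Theorem~4.1]{TangZhao}}]\label{lem:upper}
For large $D$, a $3$-uniform hypergraph with $3t+1$ vertices, maximum degree at most $D$ and maximum codegree at most two has at most $(D/\e^2)^t\exp\bigl(O(\log t+t/\sqrt D)\bigr)$ matchings of size $t\ge2$.
\end{lemma}

\subsection{Templates and probabilistic tools}

\begin{lemma}[{\cite[Lemma~10.7]{MontgomeryTrees}}]\label{lem:template}
There is $h_0$ such that for every $h\ge h_0$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Y'$, where $|X|=3h$, $|Y|=|Y'|=2h$ and $Y\cap Y'=\varnothing$, having the following property. For every $Y''\subseteq Y'$ of size $h$, there is a perfect matching between $X$ and $Y\cup Y''$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.3]{Tropp}}]\label{lem:matrix}
If $M_1,\ldots,M_m$ are independent random symmetric $N\times N$ matrices with mean zero and operator norm at most $a$, then
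\[
 \PP\Bigl(\Bigl\|\sum_iM_i\Bigr\|\ge z\Bigr)\le2N\exp\bigl(-z^2/(8ma^2)\bigr).
\]
\end{lemma}

We also use Chernoff's inequality and the bounded differences inequality~\cite{McDiarmid}. We write $\HH$ for entropy and $\II$ for mutual information, and use the chain rule, the data processing inequality and Pinsker's inequality. The last implies that the expected total variation distance between the law of $Z$ given $(X,Y)$ and the law of $Z$ given $X$ is at most $\II(Y;Z\mid X)^{1/2}$.

\section{Absorbers}\label{sec:absorbers}

\subsection{Exchanging two pairs}

A line $x$ can cover either of two pairs that form flags at $x$. We first show that, for most choices, many other small sets can do the same.

\begin{lemma}\label{lem:exchange}
Let $\cB$ be a set of $o(n^2)$ cells. For all but $o(n^3)$ choices of a line $x$ and flags $(x,A),(x,B)$, neither flag lies in a dummy cell, $A$ and $B$ are disjoint sets of points, and the following holds. For every $F\subseteq P$ with $|F|\le n/\log^4n$, there is $W\subseteq P\setminus(F\cup A\cup B)$ with $|W|\le12\log^3n$ such that $W\cup A$ and $W\cup B$ are matchable. Moreover, the perfect matching of $W\cup B$ can be represented by cells so that the two lines of $B$ lie in two different cells outside $\cB$.
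\end{lemma}

\begin{proof}
A \emph{state} is an ordered pair of distinct lines of the same kind. From a state $(a,b)$, choose a \emph{pivot} $x$ uniformly among the $2n$ lines of the other kinds, and move to $(bx,ax)$. Different pivots give different states, and the same pivot reverses the move. This is therefore a reversible Markov chain with uniform stationary distribution. Given $(a,b)$, each of the three \emph{new lines} $x,ax,bx$ is uniform on $2n$ lines.

Consider a path from $(a,b)$ to $(a',b')$ whose states and pivots consist of non-dummy lines representing distinct points. Let $W$ be the set of points represented by its pivots and inner states. Then
\begin{equation}\label{eq:path}
 W\cup\{a,b'\}\quad\text{and}\quad W\cup\{b,a'\}\quad\text{are matchable}.
\end{equation}
For one step this is witnessed by the cells $\{a,x,ax\}$ and $\{b,x,bx\}$. The general case follows by concatenation.

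Let $X_0,X_1,\ldots$ be the stationary chain, and put
\[
 h_j:=\II(X_1;X_j\mid X_0)=\HH(X_j\mid X_0)-\HH(X_{j-1}\mid X_0).
\]
The sequence $h_j$ is nonincreasing by data processing, and $\sum_jh_j\le\log(3n^2)$. Hence some integer $t\in[\log^2n,\log^3n]$ satisfies $th_t=O(\log n/\log\log n)$. Let $X=(X_0,\ldots,X_{2t})$, and let $X'$ be a conditionally independent copy of $X$ given $(X_0,X_{2t})$.

Each of $X,X'$ is a stationary walk. In a single step, any two of the five lines involved take any given values with probability $O(n^{-2})$. Together with \eqref{eq:dense} and the uniformity of new lines, this shows that with probability $1-o(1)$ each walk separately has no dummy line and no repeated point. With probability $1-o(1)$, neither walk uses a cell of $\cB$ in its first two steps.

We next show that the interiors of the two walks are likely to be disjoint. The \emph{interior lines} of a walk are its pivots and the lines of its inner states; there are at most $6t$ of them. Given $(X_0,X_{2t})$, call a point \emph{heavy} if it is represented by an interior line with conditional probability greater than $n^{-1/4}$. At most $12tn^{1/4}\le\sqrt n$ lines represent heavy points. Let $\xi$ be a new line of step $i\le t$, and let $p$ be the probability that it represents a heavy point. The Markov property gives
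\[
 \HH(\xi\mid X_0,X_{i-1},X_{2t})\ge\log(2n)-\II(X_i;X_{2t}\mid X_{i-1})\ge\log(2n)-h_t.
\]
By first revealing whether $\xi$ is heavy, we bound the same entropy above by
\[
 p\log(\e/p)+p\log\sqrt n+(1-p)\log(2n).
\]
It follows that $p\le n^{-1/4}+5h_t/\log n$. Reversibility gives the same bound for the remaining interior lines. Thus the interiors of $X$ and $X'$ share a point with probability at most
\[
 6t\bigl(n^{-1/4}+5h_t/\log n\bigr)+6tn^{-1/4}=o(1).
\]

Let $\mathcal E$ be the intersection of all the likely events above. By Markov's and Pinsker's inequalities, since $h_{2t}=o(1)$, all but a proportion $o(1)$ of the values of $(X_0,X_1)$ have two properties. First, $\PP(\mathcal E\mid X_0,X_1)\ge3/4$. Second, the law of $X_{2t}$ given $(X_0,X_1)$ is within total variation distance $1/4$ of its law given $X_0$. The second property implies that the conditional law of $X'$ is within $1/4$ of that of an ordinary walk from $X_0$.

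Fix such a value $X_0=(a,b)$, $X_1=(bx,ax)$, and let $F$ be given. The new lines of an ordinary walk of length at most $2t$ represent a point of $F$ with probability $O(t|F|/n)=o(1)$. So with positive conditional probability, $\mathcal E$ holds and the interior of the path
\[
 X_0=X'_0,X'_1,\ldots,X'_{2t}=X_{2t},X_{2t-1},\ldots,X_1
\]
avoids $F$. Now \eqref{eq:path} gives the result for $A=\{a,ax\}$ and $B=\{b,bx\}$. The lines of $B$ are covered by cells from the first step of $X'$ and the second step of $X$. Finally, each choice of $(x,A,B)$ with distinct flags arises from exactly two values of $(X_0,X_1)$.
\end{proof}

\subsection{Absorbing pairs}

\begin{lemma}\label{lem:pool}
There is a set of \emph{good} flags, containing all but $o(n^2)$ flags and none in a dummy cell, with the following property. Let $\cA$ be a family of $m$ pairs forming good flags at one line, let $0\le s\le m$, and let $F\subseteq P$, where $m,|F|\le n/\log^9n$. Then there is a set $W$ of $O((m+1)\log^3n)$ points, disjoint from $F$ and from the pairs in $\cA$, whose union with any $s$ disjoint members of $\cA$ is matchable.
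\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange} with $\cB=\varnothing$. Call $(x,A)$ \emph{typical} if its conclusion holds for at least $0.999n$ flags $(x,B)$. All but $o(n^2)$ flags are typical.

Suppose that $(y,D),(y,D')$ are typical and $D\cap D'=\varnothing$. Outside any given set of $n/\log^5n$ points, we can choose a flag $(y,B)$ that works for both, and disjoint sets $W_1,W_2$ supplied by the lemma for $D,B$ and for $D',B$, both avoiding $D\cup D'$. The union of $W_1\cup B\cup W_2$ with either $D$ or $D'$ is matchable. We call $W_1\cup B\cup W_2$ a \emph{connector} for $D,D'$.

Apply Lemma~\ref{lem:exchange} again, now with $\cB$ the set of cells that contain an atypical flag. Call $(x,A)$ \emph{strong} if the conclusion holds for at least $0.999n$ flags $(x,B)$. Call it good if it is strong and there are at least $n/2$ strong flags at $x$. All but $o(n^2)$ flags are good.

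\emph{Absorbing one of at most $100$ pairs.}
Let $(x,A_1),\ldots,(x,A_r)$ be good, where $r\le100$. We find a set of $O(\log^3n)$ further points, avoiding any given set of $O(n/\log^6n)$ points, whose union with each $A_i$ is matchable. Choose a flag $(x,B)$, with lines $B=\{y,z\}$, that works for every $A_i$. Choose the corresponding sets $W_1,\ldots,W_r$ disjointly, avoiding all the $A_i$. The matching of $W_j\cup B$ gives a partition
\[
 W_j=W_j^0\cup D_j\cup E_j,
\]
where $W_j^0$ is matchable and $(y,D_j),(z,E_j)$ are typical. For each $j<r$, add a connector for $D_j,D_{j+1}$ and one for $E_j,E_{j+1}$, always using new points. To cover the resulting set together with $A_i$, match $W_i\cup A_i$ and all $W_j^0$ with $j\ne i$. The $j$th connectors cover $D_j,E_j$ if $j<i$, and $D_{j+1},E_{j+1}$ if $j\ge i$.

\emph{The general case.}
Take the graph of Lemma~\ref{lem:template} with $h=\max\{m,h_0\}$. Identify $\cA$ with a subset of $Y'$. Greedily assign to the other vertices of $Y\cup Y'$ further good pairs at the same line, disjoint from each other, from $F$ and from the pairs in $\cA$. For each vertex of $X$, construct on new points outside $F$ a set that can absorb any one of the pairs assigned to its neighbors. Let $W$ consist of these sets, the pairs assigned to $Y$, and $h-s$ of the pairs assigned to $Y'\setminus\cA$. Given $s$ disjoint members of $\cA$, Lemma~\ref{lem:template} assigns the $3h$ pairs that must be covered to the $3h$ absorbing sets.
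\end{proof}

\subsection{Assigning vectors to points}

Put $k=\lceil n^\eps\rceil$, fix an odd integer $\ell_0\ge6/\eps$, and let $\ell=3\ell_0$. For $U\subseteq P$, a \emph{copy} of a point $a\in U$ is a pair $(a,i)$ with $i\in\{1,2,3\}$. A vector-valued function $\pi$ on copies is extended to sets of copies by summation.

\begin{lemma}\label{lem:absorber}
Let $U\subseteq P$ with $|P\setminus U|\le n^{1-\kappa}$. We can assign to each copy $(a,i)$ a \emph{shadow} $S(a,i)\subseteq U$ of size $\ell+2$ containing $a$, and a vector $\pi(a,i)\in\ZZ^{3k}$ with entries in $[-\ell,\ell]$, so that the following hold.
\begin{enumerate}
\item[\textnormal{(A1)}] Every point lies in at most $\log n$ shadows.
\item[\textnormal{(A2)}] For every triple $e\subseteq U$, there is $i$ such that the shadows $S(a,i)$, $a\in e$, are disjoint.
\item[\textnormal{(A3)}] For every point $x$, at most $\log n$ pairs $\{a,b\}\in N(x)$ inside $U$ have $S(a,1)\cap S(b,1)\ne\varnothing$.
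\item[\textnormal{(A4)}] Let $\cR$ be a set of copies with disjoint shadows, let $\cY_0\subseteq\cR$, and let $F\subseteq P$ avoid these shadows, where $|\cR|,|F|\le n^{1-\eps}$. There is a set $A\subseteq U\setminus F$ of $O((|\cR|+k)\log^3n)$ points, containing no point with a copy in $\cR$, such that
\[
 A\cup\{a:(a,i)\in\cY\}\ \text{ is matchable whenever }\cY\subseteq\cR\text{ and }\pi(\cY)=\pi(\cY_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ lines of each kind independently and uniformly, and call them \emph{hubs}; repeated choices count as different hubs. Consider the walk on lines that moves from $y$ to $yh$, where $h$ is a uniformly random hub of a different kind from $y$. Its transition matrix $M$ is symmetric. The matrix $M_0=\EE M$ has entries $1/(2n)$ between different kinds and zero elsewhere. By Lemma~\ref{lem:matrix} and Markov's inequality, we may fix the hubs so that $\|M-M_0\|\le\lambda:=k^{-1/3}$ and only $o(nk)$ flags at hubs are not good.

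Since $MM_0=M_0M=M_0^2$, we have $M^r=M_0^r+(M-M_0)^r$ for $r\ge1$. Therefore the entries of $M^r$ are at most $2\lambda$ for $r\ge1$, and at most $1/n$ for $r\ge\ell_0$. The entries of $M^\ell$ between different kinds are at least $1/(5n)$.

Fix $a\in U$ and a line $\hat a$ representing it. Choose $y_0$ uniformly from one of the other kinds, and take a walk $y_0,\ldots,y_\ell$ conditioned on $y_\ell=\hat ay_0$. The probability that step $j$ starts at a given line $v$ and uses a given hub $h$ is at most
\begin{equation}\label{eq:step}
 \frac5{2k}\sum_yM^{j-1}(y,v)M^{\ell-j}(vh,\hat ay)=O\Bigl(\frac1{nk}\Bigr),
\end{equation}
because one of the exponents is at least $\ell_0$. Hence, with probability $1-o(1)$, every step is a good flag at its hub and every $y_j$ represents a point of $U\setminus\{a\}$. In that event $\{\hat a,y_0,y_\ell\}$ represents a triple.

For $i<j$ with $(i,j)\ne(0,\ell)$, the probability that $y_i,y_j$ represent the same point is at most
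\[
 5\sum_y\sum_{v,v'}M^i(y,v)M^{j-i}(v,v')M^{\ell-j}(v',\hat ay),
\]
where $v,v'$ range over lines representing the same point. We can select the middle factor and one outer factor so that one has exponent at least $\ell_0$ and the other has positive exponent. Their product is at most $2\lambda/n$, and the remaining factor sums to $O(n)$. So this probability is $O(\lambda)=o(1)$.

Condition on the likely events of the last two paragraphs, and sample such a walk independently for every copy $(a,i)$. Let $S(a,i)$ consist of $a$ and the points of the walk. For each hub $h$, let the $h$-coordinate of $\pi(a,i)$ be the number of odd-numbered steps using $h$ minus the number of even-numbered steps using $h$. By \eqref{eq:step}, a walk contains any given point with probability $O(1/n)$. Chernoff's inequality gives (A1) and (A3) with probability $1-o(1)$. A given triple violates (A2) with probability $O(n^{-3})$, and there are $O(n^2)$ triples. Fix an outcome satisfying (A1)--(A3).

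To prove (A4), regard each step as a pair of points. Given $\cY\subseteq\cR$, \emph{select} the even steps of the walks of $\cY$ and the odd steps of the walks of $\cR\setminus\cY$. The selected pairs are disjoint. They cover all points of the walks except the two ends of each walk of $\cY$, and the ends of the walk of $(a,i)$ form a triple with $a$. The number of selected steps using $h$ equals the total number of odd steps using $h$ minus the $h$-coordinate of $\pi(\cY)$. It thus has the same value $s_h$ for all $\cY$ with $\pi(\cY)=\pi(\cY_0)$.

For each hub $h$ in turn, apply Lemma~\ref{lem:pool} to all steps using $h$ in the walks of $\cR$, with $s=s_h$. In doing so, avoid $F$, $P\setminus U$, the shadows of $\cR$ and the sets already constructed. The union $A$ of the resulting sets and the points of the walks has the required property.
\end{proof}

\section{Signed sums of triples}\label{sec:sums}

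Throughout this section, $T\subseteq P$ and $m:=|P\setminus T|+n-2d=o(n)$. Let $\Lambda_T\subseteq\ZZ^T$ be the subgroup generated by the triples inside $T$. For $v\in\ZZ^T$, let $\|v\|_T$ be the least number of terms in an expression of $v$ as a signed sum of such triples, with repetition allowed. We set $\|v\|_T=\infty$ for $v\notin\Lambda_T$, and call $\|v-w\|_T$ the \emph{distance} between $v$ and $w$.

A \emph{difference on $T$} is a vector $a-a'$, where $a,a'\in T$ are vertices, possibly equal. When we count \emph{pairs} in a set of differences, we count the ordered pairs $(a,a')$ for which $a-a'$ belongs to that set.

\begin{lemma}\label{lem:reduce}
The following hold.
\begin{enumerate}
\item[\textnormal{(i)}] Let $a,a'\in T$ be vertices. For all but $O(m)$ symbols $\sigma$, the vector $\sigma a'-\sigma a$ is a difference on $T$ within distance $2$ of $a-a'$. In particular, at least $n/2$ pairs lie within distance $2$ of any difference.
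\item[\textnormal{(ii)}] The sum of two differences is within distance $4$ of a difference.
\item[\textnormal{(iii)}] Every $v\in\ZZ^T$ of charge zero is within distance $O(\|v\|_1)$ of a difference.
\end{enumerate}
\end{lemma}

\begin{proof}
All but $O(m)$ symbols $\sigma$ represent a color $c\in T$ and satisfy $\sigma a,\sigma a'\in T$. Subtracting the triple $\{a',\sigma a',c\}$ from $\{a,\sigma a,c\}$ proves (i). For (ii), replace $a-a'$ and $b-b'$ by $\sigma a'-\sigma a$ and $\tau b'-\tau b$. By (i), the symbols can be chosen so that $\sigma a=\tau b'$. For (iii), replace each occurrence of a color $c$ by $-y-z$, where $\{y,z,c\}\subseteq T$ is a triple. The result is a sum of at most $\|v\|_1$ differences, so we may apply (ii) repeatedly.
\end{proof}

Let $\Gamma_T:=\ZZ^T/\Lambda_T$. Charge is well defined on this group. By Lemma~\ref{lem:reduce}, every element of its charge-zero subgroup $\Gamma_T^0$ is represented by at least $n/2$ pairs, so
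\begin{equation}\label{eq:order}
 |\Gamma_T^0|\le2n.
\end{equation}
The \emph{fiber} of an element of $\Gamma_T$ is the set of vertices of $T$ that map to it. The next lemma shows that if some ball contains few pairs, then every relation between differences has a short derivation.

\begin{lemma}\label{lem:group}
Let $b\ge1$, and suppose that at most $bn$ pairs lie within distance $2000b^2$ of some difference $v$. Then any two differences with the same image in $\Gamma_T$ are within distance $2000b^2$, and every fiber has size at most $2b$.
\end{lemma}

\begin{proof}
For a difference $w$, let $\cK_r(w)$ be the set of differences that can be reached from $w$ by a chain of differences with consecutive distances at most $r$.

Let $4\le r\le200b$. Every member of $\cK_r(v)$ is within distance $2r(2b+1)\le1200b^2$ of $v$. Otherwise a chain would contain, for each $1\le i\le\lfloor2b\rfloor+1$, a difference whose distance from $v$ lies in $((2i-1)r,2ir]$. The balls of radius $2$ around these differences are disjoint and together contain more than $bn$ pairs, a contradiction. In particular, $\cK_r(v)$ contains at most $bn$ pairs.

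The set $\cK_4(v)$ contains at least $n/2$ pairs. Each strict inclusion in the sequence $\cK_{4+48i}(v)$, $0\le i\le\lfloor2b\rfloor$, adds a whole ball of radius $2$, and hence at least $n/2$ more pairs. So for some $r$ with $20\le r\le200b-32$,
\begin{equation}\label{eq:stable}
 \cK_{r-16}(v)=\cK_{r+32}(v).
\end{equation}

We transfer this equality to an arbitrary difference $w$. For each difference $x$, use Lemma~\ref{lem:reduce}(ii) to choose differences $\alpha(x)$ and $\alpha'(x)$ within distance $8$ of $x+w-v$ and $x+v-w$, respectively, with $\alpha(v)=w$ and $\alpha'(w)=v$. Both maps increase distances by at most $16$, and $\alpha(\alpha'(x))$ is within $16$ of $x$. If $x\in\cK_{r+16}(w)$, then $\alpha'(x)\in\cK_{r-16}(v)$ by \eqref{eq:stable}. Thus $\alpha(\alpha'(x))$ belongs to $\cK_r(w)$, and so does $x$. We have shown that
\begin{equation}\label{eq:transfer}
 \cK_{r+16}(w)=\cK_r(w),\qquad\text{and}\qquad\|x-w\|_T\le1200b^2+8\quad\text{for }x\in\cK_r(w).
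\end{equation}

Write $[w]=\cK_r(w)$. Define $[x]+[y]=[z]$, where $z$ is any difference within distance $4$ of $x+y$. Moving $x$ or $y$ by distance at most $r$ moves $z$ by at most $r+8$, so \eqref{eq:transfer} makes this operation well defined. The two ways of adding three classes give representatives within distance $16$. Hence the classes form an abelian group, with zero $[0]$ and $-[x]=[-x]$.

Fix a vertex $o\in T$ and put $\varphi(a)=[a-o]$ for each vertex $a\in T$. Then $\varphi(a)-\varphi(a')=[a-a']$. If $yz$ and $y'z'$ are edges in $T$ of the same color $c\in T$, then $[y-y']=[z'-z]$. We may therefore define $\varphi(c)=-\varphi(y)-\varphi(z)$. The linear extension of $\varphi$ vanishes on $\Lambda_T$. Consequently, differences with the same image in $\Gamma_T$ lie in the same class, and the first assertion follows from \eqref{eq:transfer}.

It follows that at most $bn$ pairs have the same image as $v=a-a'$. Let $B$ be a nonempty fiber and fix $y_0\in B$. For $y\in B$ and a symbol $\sigma$, let $\tau$ be the symbol with $\tau y_0=\sigma a'$. For each $y$, Lemma~\ref{lem:reduce}(i) shows that, for all but $o(n)$ choices of $\sigma$, the vertices $\tau y$ and $\tau y_0$ lie in one fiber and $\tau y-\sigma a$ has the same image as $v$. Different choices of $(y,\sigma)$ give different pairs $(\tau y,\sigma a)$. Hence $|B|n/2\le bn$.
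\end{proof}

\section{The completion theorem}\label{sec:completion}

We write $\chi(U)$ for $\chi(\one_U)$.

\begin{theorem}\label{thm:completion}
Assume \eqref{eq:dense}, and let $U\subseteq P$ with $|P\setminus U|\le n^{1-\kappa}$. There is $T\subseteq U$ with $|U\setminus T|\le n^{4\theta}$ such that, in each of the following cases, $\cH[U]$ has at least $\Phi$ matchings covering all of $U$ except $\chi(U)$ vertices.
\begin{enumerate}
\item[\textnormal{(a)}] $\chi(U)=0$, and every difference $u$ on $T$ with $u-\one_U\in\Lambda_U$ satisfies $\|u\|_T\le n^{3\theta}$.
\item[\textnormal{(b)}] $G$ is complete, $U=P$, and for every difference $u$ on $T$, more than $n^{1+\theta}$ pairs $(a,a')$ satisfy $\|a-a'-u\|_T\le n^{3\theta}$.
\item[\textnormal{(c)}] $\chi(U)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the shadows and vectors of Lemma~\ref{lem:absorber}. A \emph{lift} of a triple in $U$ consists of one copy of each of its three points, with disjoint shadows. The shadow of a lift, or of a set of lifts, is the union of the shadows of its copies.

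\medskip
\noindent\textbf{Batches.}
For a set $B$ of lifts, let $\Sigma(B)$ be the set of all subset sums of the vectors $\pi(\tilde e)$, $\tilde e\in B$. We construct sets $B_1,B_2,\ldots$, called \emph{batches}, one after another. Start with $B_j$ empty. As long as there is a lift $\tilde e$ whose shadow avoids those of $B_1,\ldots,B_j$ and for which
\[
 \bigl|(\Sigma(B_j)+\pi(\tilde e))\setminus\Sigma(B_j)\bigr|>|\Sigma(B_j)|/100,
\]
add it to $B_j$. After $s$ additions we have $1.01^s\le|\Sigma(B_j)|\le(6\ell s+1)^{3k}$. So every batch has at most $k^2$ members.

Put
\[
 L_0=\lceil\log^2n\rceil,\qquad L_1=\lceil100n^{3\theta}\rceil,\qquad L_2=\lceil n^{1-\kappa}\log n\rceil.
\]
We use only the first $L_2$ batches. For $i\in\{0,1,2\}$, let $T_i$ be the set of points of $U$ whose three shadows all avoid the shadows of the first $L_i$ batches. Then $T_2\subseteq T_1\subseteq T_0$, and (A1) gives $|U\setminus T_i|\le L_ik^3$. Hence
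\[
 |U\setminus T_0|\le n^{4\eps},\qquad|U\setminus T_1|\le n^{4\theta},\qquad|U\setminus T_2|\le n^{1-\kappa/2}.
\]
We take $T=T_1$. If $\tilde e$ is a lift of a triple in $T_i$ and $j\le L_i$, then the stopping rule gives, for either sign,
\begin{equation}\label{eq:invariant}
 \bigl|(\Sigma(B_j)\pm\pi(\tilde e))\setminus\Sigma(B_j)\bigr|\le|\Sigma(B_j)|/100.
\end{equation}

\medskip
\noindent\textbf{Candidates for the uncovered vertices.}
Fix a vertex $o\in T_2$, and let $u$ be a difference on $T_2$. A set $X$ of $\chi(U)$ vertices in $T_0$ is \emph{admissible for $u$} if
\begin{equation}\label{eq:admissible}
 \chi(U)o+u-\one_X=w_0+w_1
\end{equation}
for some $w_0,w_1$ with $\|w_0\|_{T_0}\le1$ and $\|w_1\|_{T_1}\le2n^{3\theta}$.

\begin{claim}\label{cl:admissible}
In cases \textnormal{(b)} and \textnormal{(c)}, every difference $u$ on $T_2$ has at least $n^\theta/5$ disjoint admissible sets.
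\end{claim}

\begin{proof}
In case (b), we have $\chi(U)=1$. Let $(a,a')$ be one of the pairs in the hypothesis. For all but $o(n)$ symbols $\sigma$, Lemma~\ref{lem:reduce}(i) applies in $T_1$, and $o$ is joined to $\sigma a'$ by an edge whose color $c$ lies in $T_1$. For such $\sigma$,
\[
 \|o+u+\sigma a+c\|_{T_1}\le n^{3\theta}+3.
\]
Some fixed $\sigma$ works for at least half of the pairs $(a,a')$, and the map $(a,a')\mapsto(\sigma a,c)$ is at most two-to-one. We obtain at least $n^{1+\theta}/4$ vertex--color pairs. Each forms a triple with some vertex $p$, and each $p$ lies in fewer than $n$ triples. So at least $n^\theta/4$ vertices $p$ arise. All those in $T_0$ give admissible sets $\{p\}$.

In case (c), we work in $T_2$. Let $y,z\in T_2$ be vertices, possibly equal, and fix a triple $\{y,y',c\}\subseteq T_2$. For a vertex $t$, put $s=\sigma_ct$, let $c'$ be the color of $zs$, and let $t'\ne t$ be a neighbor of $y'$ in color $c'$. The map $t\mapsto c'$ is at most two-to-one, and $t'$ determines $c'$. Hence, for all but $o(n)$ vertices $t$, these points exist and lie in $T_2$, and
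\begin{equation}\label{eq:two}
 y+z-t-t'=\{y,y',c\}-\{t,s,c\}+\{z,s,c'\}-\{t',y',c'\}.
\end{equation}
By Lemma~\ref{lem:reduce}(i), for almost every $t$ the vector $u$ is within distance $2$ of a difference $t''-t$. Using \eqref{eq:two} with $y=z=o$, we find vertices $t',t''$ such that $2o+u$ is within distance $6$ of $t'+t''$. A second use of \eqref{eq:two}, with these two vertices as $y,z$, gives $(1-o(1))n$ ordered pairs of distinct vertices whose sums are within distance $10$ of $2o+u$. Each vertex lies in at most three of these pairs, so at least $n/10$ of them are disjoint.
\end{proof}

\medskip
\noindent\textbf{Random choices.}
Let $Q$ contain each vertex of $U$ independently with probability $n^{-3\kappa}$. A batch \emph{survives} if its shadow avoids $Q$. This happens with probability $1-O(k^2n^{-3\kappa})=1-o(1)$, independently for different batches. Independently choose a uniformly random $s_j\in\Sigma(B_j)$ for every $j$. We say that $B_j$ \emph{serves} a vector $v$ if it survives and $s_j+v\in\Sigma(B_j)$.

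By \eqref{eq:invariant}, Claim~\ref{cl:admissible}, Chernoff's inequality and a union bound over $O(n^2)$ events, we may fix an outcome with $|Q|\le2n^{1-3\kappa}$ and the following properties. For the second we use $6\kappa<\theta$.
\begin{enumerate}
\item[(P1)] For every lift $\tilde e$ of a triple in $T_i$, each of $\pm\pi(\tilde e)$ is served by at least $L_i/2$ batches.
\item[(P2)] In cases (b) and (c), $Q$ contains an admissible set for every difference on $T_2$.
\end{enumerate}

Call $a\in T_2$ \emph{eligible} if $S(a,1)\cap Q=\varnothing$. By (A1), all but $o(n)$ points are eligible. Select each eligible point independently with probability $n^{-\kappa}$. Let $R$ consist of the selected points $a$ for which $S(a,1)$ avoids $S(b,1)$ for every other selected point $b$. By (A1) and (A3), the expected number of pairs of $N(x)$ inside $R$ is at least $(1/4-o(1))n^{1-2\kappa}$ for every point $x$. Changing one selection changes this number by $O(\log n)$. By the bounded differences inequality, we may assume that $|R|=O(n^{1-\kappa})$ and
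\begin{enumerate}
\item[(P3)] for every point $x$, at least $n^{1-2\kappa}/10$ pairs of $N(x)$ lie in $R$.
\end{enumerate}
Greedily add $O(n^{1-\kappa})$ eligible points to $R$, keeping the shadows $S(a,1)$ disjoint, so that $\chi(R\cup Q)=\chi(U)$.

\medskip
\noindent\textbf{The absorber.}
Let $\cR$ consist of the copies $(a,1)$ with $a\in R$ and all copies in surviving batches. Their shadows are disjoint and avoid $Q$. In each surviving batch $B_j$, choose a subset with sum $s_j$, and let $\cY_0$ consist of the copies in these subsets. Apply (A4) with $F=Q$ to obtain $A$. Let $D$ be the union of the triples underlying the surviving batches. Then $|A\cup D|=O(L_2k^2\log^3n)=O(n^{1-\kappa/2})$.

\begin{claim}\label{cl:absorb}
Suppose that $Y\subseteq R$ and $\one_Y=v_0+v_1+v_2$, where
\[
 \|v_0\|_{T_0}\le3,\qquad\|v_1\|_{T_1}\le2n^{3\theta},\qquad\|v_2\|_{T_2}=O(n^{1-\kappa}).
\]
Then $A\cup D\cup Y$ is matchable.
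\end{claim}

\begin{proof}
Let $\Pi:\ZZ^U\to\ZZ^{3k}$ be the linear map with $\Pi(a)=\pi(a,1)$. For a triple $e\subseteq T_i$, the vector $\Pi(e)$ is a signed sum of at most seven vectors of lifts of triples in $T_i$. Indeed, (A2) gives a lift $\{(a,j):a\in e\}$. For each $a\in e$, (A1) and (A3) give a pair $\{b,b'\}\in N(a)$ in $T_i$ such that $(b,1),(b',1)$ form a lift with $(a,1)$ and also with $(a,j)$. The vectors of these two lifts differ by $\pi(a,1)-\pi(a,j)$.

Thus $-\Pi(\one_Y)$ is a sum of signed vectors of lifts: at most $21$ from $T_0$, at most $14n^{3\theta}$ from $T_1$, and $O(n^{1-\kappa})$ from $T_2$. Taking them in this order, we use (P1) to assign to each vector $v$ a different batch $B_j$ that serves it. In that batch, replace the chosen subset by one with sum $s_j+v$. Let $\cY$ consist of the copies in the subsets now chosen and the copies $(a,1)$ with $a\in Y$. Then $\pi(\cY)=\pi(\cY_0)$. By (A4), the union of $A$ with the points of $\cY$ is matchable. The rest of $D$ is a union of disjoint triples.
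\end{proof}

\medskip
\noindent\textbf{Completing and counting.}
Taking $Y=\varnothing$ shows that $A\cup D$ has charge zero. Hence so does
\[
 U^*:=U\setminus(A\cup D\cup R\cup Q).
\]
Let $M$ be any of the matchings of size $s$ in $\cH[U^*]$ given by Lemma~\ref{lem:bulk}. By (P3), we can greedily cover $Q$ and the uncovered points of $U^*$ by disjoint triples, each having two points in $R$. Write $e_p$ for the triple that covers $p\in Q$, and let $Y$ be the unused part of $R$.

Since $U\setminus Y$ is matchable, $\one_U-\one_Y\in\Lambda_U$ and $\chi(Y)=\chi(U)$. Lemma~\ref{lem:reduce}(iii) gives a difference $u$ on $T_2$ such that $v_2:=\one_Y-\chi(U)o-u$ satisfies $\|v_2\|_{T_2}=O(n^{1-\kappa})$. There is an admissible set $X\subseteq Q$ for $u$. In cases (b) and (c) this is (P2). In case (a) we have $u-\one_U\in\Lambda_U$, so the empty set is admissible.

Discard the triples $e_p$ with $p\in X$, and add their points in $R$ to $Y$, obtaining $Y'$. By \eqref{eq:admissible},
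\[
 \one_{Y'}=\Bigl(w_0+\sum_{p\in X}e_p\Bigr)+w_1+v_2.
\]
Claim~\ref{cl:absorb} shows that $A\cup D\cup Y'$ is matchable. Thus $M$ extends to a perfect matching of $U\setminus X$. There are at least $\Phi n^{d-s}$ choices of $M$, and a completed matching contains at most $\binom ds\le n^{d-s}$ of them. The theorem follows.
\end{proof}

\section{Complete graphs}\label{sec:complete}

In this section $G=K_n$ and $n=2d+1$. We first make the algebraic alternative exact.

\begin{lemma}\label{lem:exact}
Either there are at least $\Phi$ orthogonal matchings, or there is a set $T\subseteq P$ with the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] $|P\setminus T|\le n^{7\theta}$, and every fiber in $\Gamma_T$ has size at most $2n^\theta$.
\item[\textnormal{(ii)}] If $U\subseteq T$, $|P\setminus U|\le3|P\setminus T|+1$ and $\one_U\in\Lambda_T$, then $\cH[U]$ has at least $\Phi$ perfect matchings.
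\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:completion} with $U=P$. If (b) holds, we are done. Otherwise Lemma~\ref{lem:group}, with $b=n^\theta$, shows that the resulting set $T$ has fibers of size at most $2n^\theta$. In particular $|\Gamma_T^0|\ge n^{1-\theta}/4$.

Let $T'\subseteq T$ with $|P\setminus T'|=o(n)$. The natural map $\Gamma_{T'}\to\Gamma_T$ preserves charge. It is surjective, since every point of $T$ forms a triple with two points of $T'$. Thus passing to $T'$ does not enlarge fibers, and at least doubles the order of the charge-zero subgroup unless the map is an isomorphism.

Start with $i=0$, so that $|P\setminus T|\le5^in^{4\theta}$. If some $T'\subseteq T$ with $|P\setminus T'|\le5^{i+1}n^{4\theta}$ gives a map that is not an isomorphism, replace $T$ by $T'$ and increase $i$. By \eqref{eq:order}, we always have $2^i\le8n^\theta$, and hence $5^{i+1}n^{4\theta}\le n^{7\theta}$. So the process stops at a set $T$ satisfying (i).

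Let $U$ be as in (ii); it has charge zero. Theorem~\ref{thm:completion} gives $T'\subseteq U$ with
\[
 |P\setminus T'|\le3\cdot5^in^{4\theta}+1+n^{4\theta}\le5^{i+1}n^{4\theta}.
\]
Thus $\Gamma_{T'}\to\Gamma_T$ is an isomorphism. A difference $u$ on $T'$ with $u-\one_U\in\Lambda_U$ vanishes in $\Gamma_T$, and therefore in $\Gamma_{T'}$. The bound on fibers implies that each element of $\Gamma_{T'}$ is represented by at most $2n^{1+\theta}$ pairs. So Lemma~\ref{lem:group} applies to $T'$ with $b=2n^\theta$, and gives $\|u\|_{T'}\le8000n^{2\theta}\le n^{3\theta}$. This verifies case (a) of Theorem~\ref{thm:completion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{Lower bound.}
We show that there are at least $\Phi$ orthogonal matchings. We may assume that Lemma~\ref{lem:exact} supplies a set $T$. Put $Z=P\setminus T$ and $K=n^{7\theta}$, and let $f:\ZZ^T\to\Gamma_T$ be the quotient map. Let $\Gamma^1$ be the set of elements of charge one, and put $N=|\Gamma^1|=|\Gamma_T^0|$. For $x\in\Gamma^1$, let $q(x)$ be the size of its fiber, and let $q\le K$ be the largest of these sizes. Call $x$ and its fiber \emph{full} if $q(x)=q$.

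\begin{claim}\label{cl:full}
All but $O(K^2)$ elements of $\Gamma^1$ are full, and $q$ is even.
\end{claim}

\begin{proof}
Let $B$ be a full fiber. For all but $O(K^2)$ symbols $\sigma$, Lemma~\ref{lem:reduce}(i) shows that $\sigma B$ lies in a fiber, which must be full. Therefore all but $O(K^2)$ vertices lie in full fibers, and there are at least $n/q-O(K^2)$ full fibers.

Write an element of $\Gamma_T^0$ as $f(a-a')$. For all but $O(K^2)$ symbols $\sigma$, it is represented by $(\sigma a',\sigma a)$ with $\sigma a$ in a full fiber. Replacing $\sigma a$ by any vertex of that fiber gives $q(n-O(K^2))$ pairs in total. Since there are at most $n^2$ pairs, $N\le n/q+O(K^2)$. This proves the first assertion.

Fix a vertex $y\in T$. Call a color \emph{exceptional} if it belongs to $Z$ or joins $y$ to a vertex of $Z$. There are at most $K$ such colors. So some full fiber $B$ with $y\notin B$ receives no edge of an exceptional color from $y$. If a color $c$ joins $y$ to $B$, then both neighbors of $y$ in color $c$ lie in $T$ and have image $-f(y)-f(c)$. Hence both lie in $B$. The colors therefore split $B$ into pairs.
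\end{proof}

For a vertex $w\in Z$ and a triple $\{w,y,c\}$ with $y,c\in T$, call $-f(y)-f(c)\in\Gamma^1$ the \emph{position} of $w$ in this triple.

\begin{claim}\label{cl:rich}
Some vertex of $Z$ has more than $n^{1/4}$ different positions.
\end{claim}

\begin{proof}
Suppose not. Let $E\subseteq\Gamma^1$ consist of the elements that are not full and all positions of vertices in $Z$. Then $|E|=O(Kn^{1/4})$.

At most $K$ colors of $T$ have any given image under $f$, because their edges at a fixed vertex of $T$ all end in one fiber or in $Z$. Since $|E|^2K+K^2+K=o(n)$, there is a color $c\in T$ that has no edge inside $Z$ and satisfies $-f(c)\notin E+E$. For $x\in\Gamma^1$, let $\omega(x)$ be the number of triples of color $c$ in which a vertex of $Z$ has position $x$. We show that
\begin{equation}\label{eq:parity}
 2q(x)+\omega(x)=2q\qquad\text{for every }x\in\Gamma^1.
\end{equation}
This is immediate for $x\notin E$. For $x\in E$, put $x'=-f(c)-x$. Then $x'\notin E$, so $x'\ne x$, $q(x')=q$ and $\omega(x')=0$. Counting the edges of color $c$ between the fibers of $x$ and $x'$ from both sides gives $2q(x)-\omega(x')=2q(x')-\omega(x)$, which is \eqref{eq:parity}.

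Every vertex, whether in $T$ or in $Z$, contributes two to the sum of the left-hand side of \eqref{eq:parity} over $x$. Hence $n=qN$. This is impossible, since $n$ is odd and $q$ is even.
\end{proof}

Let $w$ be the vertex given by Claim~\ref{cl:rich}. Greedily choose a matching $M_0$ that covers each point of $Z\setminus\{w\}$ by a triple with two points in $T$. Let $g$ be the sum of the images of the points of $T$ not covered by $M_0$. If we add a disjoint triple $\{w,y,c\}$ in which $w$ has position $x$, then the uncovered points have sum $g+x\in\Gamma^1$.

We require that this triple avoids $M_0$, that $g+x$ is full, and that the fiber of $g+x$ avoids $M_0$. These conditions exclude only $O(K^2)=o(n^{1/4})$ positions, so a suitable triple exists. Add it to $M_0$ to obtain $M_1$. Since $q\ge2$, the fiber of $g+x$ contains a vertex $p\ne y$, and $p$ is not covered by $M_1$.

Let $U$ be the set of points other than $p$ that are not covered by $M_1$. Then $U\subseteq T$, $|P\setminus U|=3|Z|+1$ and $f(\one_U)=0$. By Lemma~\ref{lem:exact}(ii), $\cH[U]$ has at least $\Phi$ perfect matchings. Adding $M_1$ to each gives at least $\Phi$ orthogonal matchings.

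\emph{Upper bound.}
The hypergraph $\cH$ has $3d+1$ points, maximum degree $n$ and maximum codegree two. Lemma~\ref{lem:upper} gives at most $(n/\e^2)^d\exp(O(\sqrt n))$ orthogonal matchings. Taking $d$-th roots of both bounds proves the theorem for any fixed $c<\zeta^4/2$.
\end{proof}

\section{Other regular graphs}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=2d+1$, apply Theorem~\ref{thm:count}. If $2\le n-2d\le n^{1-\kappa}$, delete any $n-2d-2$ vertices from $P$. The remaining set has charge two and contains every color, so Theorem~\ref{thm:completion}(c) applies. If $n\ge4d$, choose the edges greedily: every color has $n$ edges, and each chosen edge meets at most four of them.

It remains to consider $2d+n^{1-\kappa}<n<4d$. Here we use the sampling argument of~\cite{MPS}. Put $\alpha=2d/n$, and let $W$ contain each vertex independently with probability $\alpha$. Every color, and every vertex conditioned to lie in $W$, has expected degree $\alpha^2n\ge n/4$ in $\cH[W\cup C]$. The expected number of edges of each color that avoid $W$ is $(1-\alpha)^2n\ge n^{1-2\kappa}$. By the bounded differences inequality, we may fix $W$ so that all these quantities are within $n^{2/3}$ of their expectations.

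Lemma~\ref{lem:gjkl} gives a matching in $\cH[W\cup C]$ that misses $O(n^{1-3\kappa})$ colors. Each missing color has at least $n^{1-2\kappa}/2$ edges avoiding $W$, so we can add one edge of each greedily.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection*{Small degrees}
The threshold $d_0$ given by the proof is very large, and we have not made it explicit. Our arguments do not settle Alspach's conjecture for $d<d_0$. Since the greedy argument covers $n\ge4d$, Theorem~\ref{thm:main} leaves finitely many factorizations undecided.

\subsection*{Problems without a spare vertex}
In Section~\ref{sec:complete}, the uncovered vertex $p$ allowed the sum of the remaining labels to take almost any value. For a full transversal of a Latin square, this sum must take one prescribed value. The present argument therefore does not decide Ryser's conjecture for odd order, nor the question of Tang and Zhao~\cite{TangZhao} on the smallest positive number of transversals.

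\end{document}
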